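# Simple modules of equivariant map superalgebras for arbitrary finite group actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the simple finite-dimensional modules of $(\mathfrak g\otimes A)^\Gamma$, where $\mathfrak g$ is any finite-dimensional Lie superalgebra, $A$ is any finitely generated supercommutative algebra, and $\Gamma$ is any finite group, whose action need not be free. Each simple module is an explicit induced module. For most basic classical $\mathfrak g$ we determine the inducing data and the characters. In the untwisted type I case we also give a formula for extensions in all degrees and determine the blocks.

## 1. Known and new results

We work over $\mathbb C$. Subscripts $0,1$ denote parity. $\operatorname{Irr}$ denotes the set of simple finite-dimensional supermodules up to isomorphism and parity change. For such a module put $d(V)=\dim V/\sqrt{\dim\operatorname{End}V}$, counting odd module endomorphisms too.

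Let $\mathfrak g$ be a finite-dimensional Lie superalgebra and $A$ a finitely generated unital supercommutative algebra. Let a finite group $\Gamma$ act on both by automorphisms, and put $M=(\mathfrak g\otimes A)^\Gamma$.

### Previous work

- For Lie algebras and arbitrary $\Gamma$, Neher, Savage and Senesi [NSS] proved that each simple module is an evaluation module tensored with a one-dimensional module.
- For simple Lie superalgebras, $\operatorname{Irr}M$ was classified when $A$ is commutative and **$\Gamma$ is abelian and acts freely**. This is due to Savage [Sa], Calixto–Moura–Savage [CMS], Bagci [Ba] and Calixto–Macedo [CM1].
- For $\Gamma=1$ and $\mathfrak g=\mathfrak{sl}(m|n)$ or $\mathfrak{osp}(2|2n)$, Calixto and Macedo [CM2] proved that simple modules are tensor products of Kac-like and evaluation modules. They obtained characters, computed $\operatorname{Ext}^1$ except in one case, where they gave a vanishing criterion, and reduced the block problem to blocks at a single point.
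- Calixto, Futorny and Rocha [CFR] classified simple Harish-Chandra modules for $\Gamma=1$ and basic classical $\mathfrak g$.

To my knowledge, no general classification was known for non-free actions.

### The general classification

Let $\Omega$ be a set of representatives of the $\Gamma$-orbits on $\operatorname{MaxSpec}A$. For $x\in\Omega$, let $\mathfrak m_x$ be its ideal, $\Gamma_x$ its stabilizer, and $\operatorname{ev}_x:M\to\mathfrak g^x:=\mathfrak g^{\Gamma_x}$ the evaluation map.

A *character* of $M_0$ is a linear form $\chi$ killing $[M_0,M_0]$. We extend it by zero on $M_1$. It defines an $M_0$-invariant symmetric form
$$B(u,v)=\chi([u,v]),\qquad u,v\in M_1.$$
Call $\chi$ *admissible* if $B$ has finite rank. An *evaluation character* is a finite sum of pullbacks of characters of the $\mathfrak g_0^x$. Evaluation characters are admissible.

For admissible $\chi$, put
$$Y_x=\{u\in M_1:B(u,(\ker\operatorname{ev}_x)_1)=0\},\qquad \mathfrak s_x=\mathfrak g_0^x\oplus\operatorname{ev}_x(Y_x).$$
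Then $\mathfrak s_x$ is a subalgebra of $\mathfrak g^x$, and $B|_{Y_x}$ descends to a form $b_x$ on its odd part. Extend $b_x$ by zero. Let $U_x(\chi)$ be the superalgebra generated by $\mathfrak s_x$ with relations
$$uv-(-1)^{|u||v|}vu=[u,v]+b_x(u,v).$$
We will see that $U_x(\chi)=U(\mathfrak g^x)$ for all but finitely many $x$.

**Theorem A.** *Let $\mathcal X$ be a set of representatives of admissible characters modulo evaluation characters. The induced modules $K(\chi,W)$ defined in (7) are simple and give a bijection*
$$\bigsqcup_{\chi\in\mathcal X}\ {\prod_{x\in\Omega}}'\operatorname{Irr}U_x(\chi)\ \longrightarrow\ \operatorname{Irr}M.$$
*The prime means that $W_x$ is trivial for almost all $x$. Moreover,*
$$d(K(\chi,W))=2^{(\operatorname{rk}B-\sum_x\operatorname{rk}b_x)/2}\prod_xd(W_x).$$

The value $\chi=0$ gives the evaluation modules. Thus all simple modules are evaluation modules exactly when every admissible character is an evaluation character. For $M_1=0$ we recover [NSS]. As in that paper, the simple modules of finite-dimensional Lie (super)algebras remain as parameters. This is unavoidable, since $A=\mathbb C$ is allowed.

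### Basic classical targets

Suppose that $A$ is purely even and that $\mathfrak g$ is one of
$$\mathfrak{gl}(m|n),\quad \mathfrak{sl}(m|n)\ (m\ne n),\quad \mathfrak{osp}(m|2n),\quad D(2,1;a),\quad F(4),\quad G(3).$$
Suppose also that $\Gamma$ preserves a nondegenerate even invariant supersymmetric form. This is automatic when the Killing form is nondegenerate.

By (1) and Lemma 1(c) below, up to one-dimensional twists and products over points, it suffices to treat
$$L=(\mathfrak g\otimes A/\mathfrak m_x^\ell)^{\Gamma_x}=\mathfrak k\ltimes N,\qquad \mathfrak k=\mathfrak g^x,\quad N=(\mathfrak g\otimes\mathfrak m_x/\mathfrak m_x^\ell)^{\Gamma_x}.$$
Let $\mathfrak t$ be a Cartan subalgebra of $\mathfrak k_0$. For $\lambda\in(N_0/[L_0,N_0])^*$, extended by zero on $\mathfrak k_0$, put
$$\mathfrak s_\lambda=\mathfrak k_0\oplus\{u\in\mathfrak k_1:\lambda([u,N_1])=0\}.$$
For $\alpha\in\mathfrak t^*$, let $r_\alpha$ be the rank of the pairing $\lambda([\cdot,\cdot])$ between $(L_1)_\alpha$ and $(L_1)_{-\alpha}$.

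**Theorem B.** *The algebra $\mathfrak s_\lambda$ is the sum of $\mathfrak k_0$ and an ideal of $\mathfrak k$. There is a bijection $(\lambda,W)\mapsto V(\lambda,W)$ from pairs with $W\in\operatorname{Irr}\mathfrak s_\lambda$ onto $\operatorname{Irr}L$, and*
$$\operatorname{ch}V(\lambda,W)=2^{\lceil r_0/2\rceil}\operatorname{ch}W\prod_{\{\pm\alpha\},\ \alpha\neq0}(e^{\alpha/2}+e^{-\alpha/2})^{r_\alpha}.$$
*The module $V(\lambda,W)$ has a nonzero odd endomorphism if and only if $r_0$ is odd.*

### Extensions and blocks

Now take the setting of [CM2]: $\Gamma=1$, $A$ is purely even, and $\mathfrak g=\mathfrak{sl}(m|n)$ or $\mathfrak{osp}(2|2n)$ with $1\le m\le n$, $n>1$. Write $\mathfrak g_0=\mathfrak g_0'\oplus\mathbb Cz$, with $\mathfrak g'_0$ semisimple and $z$ central, and let $\mathfrak g_1=\mathfrak g_-\oplus\mathfrak g_+$ be the usual decomposition.

Let $\mathfrak m$ be a maximal ideal and let $\theta\in\mathfrak m^*$ kill a power of $\mathfrak m$. Let $\mathsf k$ be the largest ideal of $A$ contained in $\ker\theta$. A simple $\mathfrak g_0$-module $W$ extends to a $\mathfrak g_0\otimes A$-module $W_\theta$, on which $\mathfrak g'_0\otimes\mathfrak m$ acts by zero and $z\otimes\mathfrak m$ acts by $\theta$. For an ideal $J\subseteq\mathsf k$ of finite codimension, put
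$$K_J(\theta,W)=\operatorname{Ind}_{(\mathfrak g_0\oplus\mathfrak g_+)\otimes A/J}^{\mathfrak g\otimes A/J}W_\theta .$$
Let $V_\theta(W)$ be its unique simple quotient. By [Sa], the simple $M$-modules are the tensor products $\bigotimes_{\mathfrak m}V_{\theta_{\mathfrak m}}(W_{\mathfrak m})$ with almost all factors trivial.

**Theorem C.**

*(i) Let $\theta\ne0$ and $\mathfrak n=(\mathfrak g_0\otimes\mathfrak m)\oplus(\mathfrak g_1\otimes\mathsf k)$. Computing in the category of all modules and counting both parities, for every $i$ we have*
$$\operatorname{Ext}^i_M(V_\theta(W),V_\theta(W'))\cong\bigoplus_{p+q=i}H^p(\mathfrak g_0)\otimes\operatorname{Hom}_{\mathfrak g_0}(H_q(\mathfrak n)\otimes W,W').$$
*For $i=1$ the dimension is*
$$\delta_{W,W'}\dim(A/\mathsf k^2)+[\mathfrak g_0'\otimes W:W']\dim(\mathfrak m/\mathfrak m^2)+[\mathfrak g_1\otimes W:W']\dim(\mathsf k/\mathfrak m\mathsf k).$$

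*(ii) Suppose $\operatorname{Spec}A$ has no isolated points. Two elements of $\operatorname{Irr}M$ lie in the same block if and only if, for every $\mathfrak m$, we have $\theta_{\mathfrak m}=\theta'_{\mathfrak m}$ and the weights of $W_{\mathfrak m}$ and $W'_{\mathfrak m}$ agree modulo the root lattice of $\mathfrak g$.*

Part (ii) determines the one-point blocks that remain as parameters in [CM2, Proposition 4.1]. For its Lie algebra analogue, see [NS].

### Methods

The proof of Theorem A follows Mackey's little group method, as developed for Lie algebras by Blattner, Dixmier and Duflo [Bl, Di]. The space $E$ in §3 is modelled on Vergne's polarization [Di]. For solvable superalgebras, compare Sergeev [Se].

We use Engel's theorem for Lie superalgebras and two standard facts (see [Ch, §8] for the first).

- Taking a simple summand of an outer tensor product gives a bijection $\operatorname{Irr}\mathcal A\times\operatorname{Irr}\mathcal B\to\operatorname{Irr}(\mathcal A\otimes\mathcal B)$, under which $d$ is multiplicative.
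- The Clifford algebra of a nondegenerate quadratic space $F$ has one simple module $S_F$ up to parity, and $d(S_F)=2^{\dim F/2}$.

## 2. Finiteness and localization

Put $R=(A_0)^\Gamma$. By Noether's theorem, $R$ is finitely generated, and $A$ and $M$ are finite $R$-modules. The bracket of $M$ is $R$-bilinear.

For finite $S\subseteq\Omega$, let $I_S$ be the product of the maximal ideals in the orbits of $S$. Put $M_S^j=(\mathfrak g\otimes I_S^j)^\Gamma$. Then $[M_S^i,M_S^j]\subseteq M_S^{i+j}$, and the Chinese remainder theorem gives
$$M/M_S^j\cong\bigoplus_{x\in S}(\mathfrak g\otimes A/\mathfrak m_x^j)^{\Gamma_x}.\tag{1}$$

**Lemma 1.**

*(a) An $R$-submodule of finite codimension in $M_1$ contains some $(M_S^\ell)_1$.*

*(b) An ideal $\mathfrak j$ of finite codimension in $M$ contains some $[M_S^\ell,M]$.*

*(c) Every $V\in\operatorname{Irr}M$ has a one-dimensional twist killed by some $M_S^\ell$.*

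*Proof.* If $J\subseteq R$ is an ideal of finite codimension, then $A/JA$ is finite-dimensional, so $JA$ contains some $I_S^\ell$. Averaging gives $JM=(\mathfrak g\otimes JA)^\Gamma\supseteq M_S^\ell$. For (a), take $J$ to be the annihilator of the quotient.

For (b), note that $[\mathfrak j,M]$ is an $R$-submodule, since $r[a,b]=[a,rb]$. The bracket induces a surjection
$$(M/\mathfrak j)^{\otimes2}\to[M,M]/[\mathfrak j,M].$$
So the annihilator $J$ of the target has finite codimension, and $[JM,M]=J[M,M]\subseteq\mathfrak j$.

For (c), apply this to the kernel of the action on $V$. The even part of $JM$ acts by scalars. Its odd part acts by square-zero module endomorphisms, hence by zero. The resulting even linear form $\xi$ on $JM$ kills $J[M,M]$. By the Artin–Rees lemma, $J^kM\cap[M,M]\subseteq J[M,M]$ for some $k\geq1$. Hence $\xi|_{J^kM}$ extends to an even linear form on $M$ killing $[M,M]$. Twist by its negative. ∎

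Fix an admissible $\chi$. Since $B(ru,v)=B(u,rv)$, the radical of $B$ is an $R$-submodule. By Lemma 1(a), it contains $(M_S^\ell)_1$ for all sufficiently large $S$ and $\ell$. Fix such $S,\ell$, write $M^j=M_S^j$, and put
$$Y=\{u\in M_1:B(u,M^1_1)=0\}.$$

**Lemma 2.** *For $x\notin S$ we have $\mathfrak s_x=\mathfrak g^x$ and $b_x=0$. Evaluation maps $Y$ onto $\bigoplus_{x\in S}(\mathfrak s_x)_1$, and $B|_Y$ is the pullback of $\bigoplus_{x\in S}b_x$.*

*Proof.* For $x\notin S$, the subspace $M_1^\ell\subseteq\operatorname{rad}B$ maps onto $\mathfrak g_1^x$, by (1) for $S\cup\{x\}$. This proves the first claim.

Write $M_1/M_1^\ell=\bigoplus_{x\in S}P_x$ as in (1). The projections onto the summands are given by elements of $R$, so the summands are $B$-orthogonal. Let $Y'_x\subseteq P_x$ be the orthogonal of the kernel of $P_x\to\mathfrak g_1^x$. Then
$$Y/M_1^\ell=\bigoplus_xY'_x,\qquad Y_x/M_1^\ell=Y'_x\oplus\bigoplus_{y\ne x}\operatorname{rad}(B|_{P_y}).$$
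The remaining claims follow. ∎

## 3. Proof of Theorem A

### The inducing subalgebra

Let $X=M_1/\operatorname{rad}B$, with projection $u\mapsto\bar u$, and let $X^j$ be the image of $M_1^j$. By (1), these subspaces do not change when $S$ is enlarged. For $j\ge1$, define the $M_0$-submodules
$$Z_j=X^j\cap(X^j)^\perp,\qquad C_j=X^j\cap(X^{j+1})^\perp,\qquad E_j=\sum_{i\ge j}Z_i.$$

**Lemma 3.** *Each $E_j$ is isotropic, and*
$$E_j^\perp=(X^j)^\perp+\sum_{i\ge j}C_i,\qquad M_0^j\cdot E_{j+1}^\perp\subseteq E_j.\tag{2}$$

*Proof.* We have $C_i\perp Z_k$ for all $i,k$. Indeed, $Z_k\subseteq X^{i+1}$ if $k>i$, and $C_i\subseteq X^k$ if $k\le i$. Since $Z_i\subseteq C_i$, the space $E_j$ is isotropic.

The first formula holds for $j\ge\ell$, where $X^j=0$. Assuming it for $j+1$, the modular law gives
$$E_j^\perp=E_{j+1}^\perp\cap Z_j^\perp=\big((X^{j+1})^\perp\cap Z_j^\perp\big)+\sum_{i>j}C_i.$$
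Since $Z_j^\perp=X^j+(X^j)^\perp$, the first summand is $C_j+(X^j)^\perp$. This completes the descending induction.

Let $a\in M_0^j$. Then $aX\subseteq X^j$ and $aX^i\subseteq X^{i+1}$. By invariance, $a(X^{i+1})^\perp\subseteq(X^i)^\perp$. Hence $a(X^{j+1})^\perp\subseteq Z_j$ and $aC_i\subseteq Z_i$, which proves the second formula. ∎

Put
$$Q^{(j)}=M_0\oplus\{u\in M_1:\bar u\in E_j^\perp\},\qquad \mathfrak a^{(j)}=M_0^j\oplus\{u\in M_1^j:\bar u\in E_j\}.$$
Write $E=E_1$, $Q=Q^{(1)}$ and $\mathfrak a=\mathfrak a^{(1)}$. We have a chain of subalgebras
$$\mathfrak a^{(j)}\subseteq\mathfrak a\subseteq Q=Q^{(1)}\subseteq\dots\subseteq Q^{(\ell)}=M.$$
By (2), $\mathfrak a^{(j)}$ is an ideal of $Q^{(j+1)}$. By definition,
$$Q^{(j)}=\{q\in Q^{(j+1)}:\chi([q,\mathfrak a^{(j)}])=0\}.\tag{3}$$

### Modules over the inducing subalgebra

Put $F=(E^\perp\cap X^1)/E$. Its form is nondegenerate, because
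$$(E^\perp\cap X^1)^\perp\cap X^1=(E+(X^1)^\perp)\cap X^1=E.$$
By (2),
$$Q_1=Y+(Q\cap M_1^1).\tag{4}$$
The two summands are orthogonal, and their intersection maps into $Z_1\subseteq E$. So there is an $M_0$-equivariant map $\pi:Q_1\to F$ that is zero on $Y$ and is the natural projection on $Q\cap M_1^1$.

Define $\operatorname{Cl}(F)$ by the relations $ff'+f'f=B(f,f')$. Let $\sigma:M_0\to\mathfrak{so}(F)\to\operatorname{Cl}(F)$ be the spin homomorphism, so that $[\sigma(a),f]=a\cdot f$. We claim that
$$\sigma(M_0^1)=0,\qquad\sigma([Q_1,Q_1])=0.\tag{5}$$
The first equality follows from (2). For the second, take $u,v\in Q_1$ and $w\in Q\cap M_1^1$. Then
$$[[u,v],w]=[u,[v,w]]+[v,[u,w]]\in[Q_1,M_0^1]\subseteq\mathfrak a.$$

**Lemma 4.** *There is an isomorphism*
$$\Phi:U(Q)/(a-\chi(a):a\in\mathfrak a)\longrightarrow\operatorname{Cl}(F)\otimes\bigotimes_{x\in S}U_x(\chi)$$
*given, for $a\in M_0$ and $u\in Q_1$, by*
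$$\Phi(a)=\chi(a)+\sigma(a)+\sum_{x\in S}\operatorname{ev}_xa,\qquad\Phi(u)=\pi(u)+\sum_{x\in S}\operatorname{ev}_xu.\tag{6}$$

*Proof.* The formulas respect brackets involving an even element, since $\chi$ is a character and $\pi$ is equivariant. For $u,v\in Q_1$, Lemma 2 and (4) give
$$B(u,v)=B(\pi u,\pi v)+\sum_xb_x(\operatorname{ev}_xu,\operatorname{ev}_xv).$$
With (5), this yields $[\Phi u,\Phi v]=\Phi[u,v]$. Also $\Phi=\chi$ on $\mathfrak a$, so $\Phi$ is well defined.

We construct an inverse. In the source algebra, the class of $w\in Q\cap M_1^1$ depends only on $\pi(w)$. These classes satisfy the Clifford relations, so they define a homomorphism $\iota$ from $\operatorname{Cl}(F)$ to the source. Consider the elements
$$a-\chi(a)-\iota\sigma(a)\quad(a\in M_0),\qquad y\quad(y\in Y).$$
They depend only on the evaluations of $a$ and $y$ at $S$, and they supercommute with the image of $\iota$. By (5) and Lemma 2, they satisfy the defining relations of $\bigotimes_xU_x(\chi)$. We obtain a homomorphism $\Psi$ with $\Phi\Psi=\mathrm{id}$. It is surjective by (4). ∎

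Given $W=(W_x)$, enlarge $S$ so that $W_x$ is trivial outside $S$. Let $T(W)$ be a simple summand of $S_F\otimes\bigotimes_{x\in S}W_x$, with $Q$ acting by (6). Define
$$K(\chi,W)=\operatorname{Ind}_Q^MT(W).\tag{7}$$
This is independent of $S$. It is finite-dimensional, because $M/Q\cong X/E^\perp\cong E^*$ is finite-dimensional and purely odd.

### Simplicity

For an $M$-module $V$, let $V^\chi$ be the subspace on which $\mathfrak a$ acts by $\chi$. It is $Q$-stable by (3). We will use the following observation.

$(\ast)$ *If $V\ne0$ is finite-dimensional and $a-\chi(a)$ is nilpotent on $V$ for all $a\in M_0^1$, then $V^\chi\ne0$.*

Indeed, $a\mapsto a-\chi(a)$ is a representation of $\mathfrak a$. Even elements act nilpotently, hence so do odd ones, and Engel's theorem applies.

**Lemma 5.** *Let $T$ be a simple finite-dimensional $Q$-module on which $\mathfrak a$ acts by $\chi$, and let $K=\operatorname{Ind}_Q^MT$. Then $K^\chi=T$, the operators $a-\chi(a)$ for $a\in M_0^1$ are nilpotent on $K$, and $K$ is simple.*

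*Proof.* Put $T^{(j)}=\operatorname{Ind}_Q^{Q^{(j)}}T$. By (3), $\mathfrak a^{(j)}$ acts on $T^{(j)}$ by $\chi$. Filter $T^{(j+1)}$ by the spans $\mathcal F_k$ of products of at most $k$ odd elements applied to $T^{(j)}$. By PBW, the associated graded space is
$$\Lambda(Q^{(j+1)}/Q^{(j)})\otimes T^{(j)}.$$
Write $\tilde a=a-\chi(a)$. For homogeneous $a\in\mathfrak a^{(j)}$ and odd $y\in Q^{(j+1)}$,
$$\tilde a\,y=\chi([a,y])+\widetilde{[a,y]}+(-1)^{|a|}y\,\tilde a.$$
Since $[a,y]\in\mathfrak a^{(j)}$, induction on $k$ shows that $\tilde a\mathcal F_k\subseteq\mathcal F_{k-1}$. It also shows that an odd $a$ acts on the associated graded space by contraction with $B(a,\cdot)$.

By (3), these linear forms span $(Q^{(j+1)}/Q^{(j)})^*$. No nonzero element of positive degree is killed by all contractions. So the $\chi$-eigenspace of $\mathfrak a^{(j)}$ in $T^{(j+1)}$ is $T^{(j)}$. Applying this for $j=\ell-1,\dots,1$ gives $K^\chi=T$.

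As an $M_0$-module, $K$ has a filtration with quotients $\Lambda^k(X/E^\perp)\otimes T$. Since $M_0^1$ acts nilpotently on $X$, the nilpotence claim follows. By $(\ast)$, every nonzero submodule of $K$ meets $K^\chi=T$, so it equals $K$. ∎

### Completion of the proof

*Injectivity.* Suppose $K(\chi,W)\cong K(\chi',W')$ up to parity, with $\chi,\chi'\in\mathcal X$. Choose $S$ large enough for both. By Lemma 5, $\chi=\chi'$ on $M_0^1$. So $\chi-\chi'$ is an evaluation character, and hence $\chi=\chi'$. Taking $\chi$-eigenspaces gives $T(W)\cong T(W')$ up to parity. Lemma 4 then gives $W=W'$.

*Surjectivity.* Let $V\in\operatorname{Irr}M$. Put $\chi_V(a)=\operatorname{tr}_V(a)/\dim V$ for $a\in M_0$, using the ordinary trace. This character is admissible, because odd elements killing $V$ lie in the radical of its form. Let $\chi\in\mathcal X$ represent it.

Choose $S,\ell$ so large that $\chi=\chi_V$ on $M_0^1$ and, by Lemma 1(b), $[M^\ell,M]$ kills $V$. For $a\in M_0^1$, the operator $\operatorname{ad}a$ is then nilpotent on the image of $M$ in $\mathfrak{gl}(V)$. So the generalized eigenspaces of $a$ in $V$ are submodules. Thus $a$ has a single eigenvalue, which must be $\chi(a)$.

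By $(\ast)$, $V^\chi\ne0$. By Lemma 4 it contains some $T(W)$, up to parity. Frobenius reciprocity and Lemma 5 give $V\cong K(\chi,W)$.

*Dimension.* By Lemma 5, $\operatorname{End}_MK(\chi,W)=\operatorname{End}_QT(W)$. Hence
$$d(K(\chi,W))=2^{\dim E+\dim F/2}\prod_xd(W_x).$$
By (4), $E^\perp/E\cong F\oplus(X^1)^\perp/Z_1$. Lemma 2 now gives
$$\operatorname{rk}B=2\dim E+\dim F+\sum_x\operatorname{rk}b_x.\tag{8}$$
This proves Theorem A. ∎

## 4. Proof of Theorem B

The algebra $\mathfrak g_0$ is reductive and acts semisimply on $\mathfrak g$. The same holds for its fixed algebra $\mathfrak k_0$ under the finite group $\Gamma_x$. In particular, $\mathfrak t$ acts diagonalizably on $\mathfrak g$. The invariant form is nondegenerate on $\mathfrak k$, and hence on $\mathfrak t=\mathfrak k_0^{\mathfrak t}$.

**Lemma 6.** *If $0\ne u\in\mathfrak k_1$ has weight $\alpha$, then $\alpha\ne0$ and $(\mathfrak g_1)_\alpha=[\mathfrak g_0^{\mathfrak t},u]$. Consequently $(\mathfrak k_1)_\alpha=\mathbb Cu$.*

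*Proof.* The last claim follows by taking $\Gamma_x$-invariants. By weights, it suffices to show that $\alpha\ne0$ and $(\mathfrak g_1)_\alpha\subseteq[\mathfrak g_0,u]$.

**Case 1: $e=[u,u]\ne0$.** If $\alpha=0$, then $e\in\mathfrak t$ and $(e,h)=(u,[u,h])=0$ for all $h\in\mathfrak t$, a contradiction. So $e$ is a root vector of $\mathfrak k_0$, and its coroot $h\in\mathfrak t$ satisfies $\alpha(h)=1$. Apply $\mathfrak{sl}_2$-theory to $\bigoplus_{j\in\mathbb Z}(\mathfrak g_1)_{(2j+1)\alpha}$. It shows that $\operatorname{ad}e=2(\operatorname{ad}u)^2$ maps $(\mathfrak g_1)_{-\alpha}$ onto $(\mathfrak g_1)_\alpha$, as required.

**Case 2: $[u,u]=0$.** Let $\mathfrak r=\{a\in\mathfrak g_0:[a,u]\in\mathbb Cu\}$. We first find $\nu\in\mathfrak g_0$, acting diagonalizably on $\mathfrak g$ with real eigenvalues, such that:

1. $\mathfrak r$ lies in the sum of the nonnegative eigenspaces;
2. the largest eigenvalue on $\mathfrak g_1$ is $2$, and its eigenspace contains $u$ and lies in $[\mathfrak g_0,u]$.

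For $\mathfrak{gl}$, $\mathfrak{sl}$ and $\mathfrak{osp}$, we have $u^2=0$ on the natural module. Choose a graded decomposition $\mathsf V^+\oplus\mathsf V^0\oplus\mathsf V^-$ of that module with
$$\mathsf V^+=\operatorname{im}u,\qquad \mathsf V^+\oplus\mathsf V^0=\ker u.$$
For $\mathfrak{osp}$ we have $\ker u=(\operatorname{im}u)^\perp$, and we choose $\mathsf V^-$ isotropic and orthogonal to $\mathsf V^0$. Let $\nu$ act by $1,0,-1$ on the three summands. Condition 1 holds because $\mathfrak r$ preserves $\operatorname{im}u$ and $\ker u$.

The map $u:\mathsf V^-\to\mathsf V^+$ is bijective. So any $w\in\mathfrak g_1$ of eigenvalue $2$ equals $au$ for an even $a\in\operatorname{End}\mathsf V^+$, extended by zero. Then $w=[a,u]$. For $\mathfrak{sl}$, subtract scalars from $\nu$ and $a$ to make their supertraces zero. For $\mathfrak{osp}$, use $[a-a^\dagger,u]=w-w^\dagger=2w$, where $\dagger$ is the adjoint. This proves condition 2.

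For the three exceptional algebras we use a theorem of Duflo and Serganova [GHSS, §5]. Since these algebras have defect one, it says that every nonzero self-commuting odd element is conjugate under the even group to an isotropic root vector. The isotropic roots are the extreme weights of the simple $\mathfrak g_0$-module $\mathfrak g_1$. So $u$ is a highest weight vector for some Borel subalgebra of $\mathfrak g_0$. Take $\nu$ to be the appropriate positive multiple of its weight, identified with an element of $\mathfrak g_0$ by the Killing form of $\mathfrak g_0$. Then $\mathfrak r$ is the parabolic defined by $\nu$, and the top eigenspace is $\mathbb Cu$. Both conditions hold.

Call an element of $\mathfrak r$ *good* if it acts on $u$ by $2$, and on each composition factor of the $\mathfrak r$-module $\mathfrak g_1/[\mathfrak g_0,u]$ by a real scalar less than $2$. By conditions 1 and 2, $\nu$ is good. The good elements form a convex $\Gamma_x$-stable set, so averaging gives a good element $\nu'\in\mathfrak k_0$.

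Let $\mathfrak c$ be the ideal of $\mathfrak r$ of elements acting by scalars on all these composition factors. The components of $\nu'$ of nonzero $\mathfrak t$-weight lie in $[\mathfrak t,\mathfrak c]$, so they kill $u$ and all the composition factors. Thus the weight-zero component $\nu''\in\mathfrak t$ is good. Since $\alpha(\nu'')=2$, the weight $\alpha$ is nonzero and does not occur in $\mathfrak g_1/[\mathfrak g_0,u]$. ∎

Apply Theorem A to $(\mathfrak g,A/\mathfrak m_x^\ell,\Gamma_x)$. The forms $\lambda$ are representatives of the characters of $L_0$ modulo evaluation characters.

*The little algebra.* Let $u\ne0$ be a vector of weight $\alpha$ in $\operatorname{ev}_x(Y)$. Choose a lift $u+w\in Y$ with $w\in(N_1)_\alpha$. Put $N^j=(\mathfrak g\otimes\mathfrak m_x^j/\mathfrak m_x^\ell)^{\Gamma_x}$. Tensoring the surjection in Lemma 6 with $\mathfrak m_x^j/\mathfrak m_x^\ell$ and taking invariants gives
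$$(N_1^j)_\alpha=[(N_0^j)^{\mathfrak t},u].\tag{9}$$
For $a\in(N_0^j)^{\mathfrak t}$, the element $[a,u+w]\in Y$ is congruent to $[a,u]$ modulo $(N_1^{j+1})_\alpha$. Descending induction on $j$ gives $(N_1)_\alpha\subseteq Y$. Hence $w\in Y$, and so $u\in Y$.

It follows that $\mathfrak s_x=\mathfrak s_\lambda$. Computing with constant lifts gives $b_x=0$, since $\lambda(\mathfrak k_0)=0$. Thus $U_x(\lambda)=U(\mathfrak s_\lambda)$.

*The ideal.* Write $\mathfrak s=\mathfrak s_\lambda$. For $u$ as above, $v\in(\mathfrak k_1)_{-\alpha}$ and $a\in N_0$, we have
$$B([a,u],v)=-B(u,[a,v])=0.$$
By (9) and weights, $v\in\mathfrak s_1$. So the invariant form of $\mathfrak k$ is nondegenerate on $\mathfrak s_1$. Its orthogonal complement $\mathfrak p$ in $\mathfrak k_1$ satisfies
$$([\mathfrak s_1,\mathfrak p],\mathfrak k_0)=(\mathfrak s_1,[\mathfrak p,\mathfrak k_0])=0.$$
Hence $[\mathfrak s_1,\mathfrak p]=0$, and $[\mathfrak s_1,\mathfrak s_1]\oplus\mathfrak s_1$ is an ideal of $\mathfrak k$.

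*The character.* The zero weight space of $\mathfrak s$ is $\mathfrak t$. So a simple $\mathfrak s$-module $W$ has a one-dimensional highest weight space and no nonzero odd endomorphism. Thus $T(W)=S_F\otimes W$.

Odd elements of $Q$ act by zero on the purely odd module $L/Q\cong E^*$. Therefore $\delta=\frac12\operatorname{tr}_E$ defines a one-dimensional module of $\mathfrak s\subseteq Q$. Put
$$V(\lambda,W)=K(\lambda,W\otimes\mathbb C_\delta).$$
This gives the required bijection. The character of this module is $e^\delta\operatorname{ch}\Lambda(E^*)\cdot\operatorname{ch}S_F\cdot\operatorname{ch}W$.

Let $\varepsilon_\alpha$ and $f_\alpha$ be the weight multiplicities of $E$ and $F$. Then
$$e^\delta\operatorname{ch}\Lambda(E^*)=\prod_\alpha(e^{\alpha/2}+e^{-\alpha/2})^{\varepsilon_\alpha},$$
$$\operatorname{ch}S_F=2^{\lceil f_0/2\rceil}\prod_{\{\pm\alpha\},\ \alpha\ne0}(e^{\alpha/2}+e^{-\alpha/2})^{f_\alpha}.$$
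Since $b_x=0$, (8) gives $E^\perp/E=F$. So $r_\alpha=\varepsilon_\alpha+\varepsilon_{-\alpha}+f_\alpha$, and the formula follows. Finally, $S_F$ has a nonzero odd endomorphism exactly when $\dim F$, equivalently $r_0$, is odd. ∎

### Examples

**1. Twisted current algebras.** Let $\mathfrak g=\mathfrak{sl}(m|2n)$ with $m\ne2n$. Let $\mathbb Z/2$ act on $\mathfrak g$ with fixed algebra $\mathfrak{osp}(m|2n)$, and on $\mathbb C[t]$ by $t\mapsto-t$. At the origin take $\lambda=\tau\otimes\theta$. Here $\tau\ne0$ is a character of $\mathfrak g_0$, and $\theta$ is supported on odd powers of $t$, the highest being $t^{2k-1}$.

The form $\tau([\cdot,\cdot])$ is nondegenerate on $\mathfrak g_1$. Taking invariants gives $X=(\mathfrak g_1\otimes\mathbb C[t]/t^{2k})^\Gamma$ and $\mathfrak s_\lambda=\mathfrak{so}(m)\oplus\mathfrak{sp}(2n)$. Hence $\dim V(\lambda,W)=2^{2mnk}\dim W$.

**2. Non-evaluation modules with $\mathfrak g_0$ simple.** Let $\mathfrak g=\mathfrak{osp}(1|2)$ and $A=\mathbb C[\mathbb C^2]$, with the quaternion group $\Gamma\subset SL_2$ acting naturally on both. At the origin, $\mathfrak k=0$. For $\ell=3$, the algebra $L$ has a three-dimensional central even part. Its odd part is spanned by the identity map $u:\mathbb C^2\to\mathfrak g_1$, and $[u,u]\ne0$.

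Every $\lambda$ with $\lambda([u,u])\ne0$ gives a simple module of dimension $(1|1)$. It is not a one-dimensional twist of an evaluation module. For free abelian actions and this $\mathfrak g$, all simple modules are evaluation modules [Sa].

**3. The forms $b_x$ are needed in Theorem A.** Let $\mathfrak g$ have central even basis $z_1,z_2$ and odd basis $p,q$, with $[p,p]=0$, $[p,q]=z_1$ and $[q,q]=z_2$. Take $A=\mathbb C[t]/t^3$, $\Gamma=1$ and $\chi(z_it^j)=\delta_{ij}$. Then $(\mathfrak s_x)_1=\mathbb Cp$, with lift $p-qt\in Y$. So $b_x(p,p)=-1$, although $\mathfrak s_x$ is abelian.

## 5. Proof of Theorem C

### Extensions

Put $P=\mathfrak g_0\ltimes\mathfrak n$ and $P^\pm=P+(\mathfrak g_\pm\otimes A)$. Then $P^++P^-=M$ and $P^+\cap P^-=P$. Letting odd elements act by zero makes $W_\theta$ a module over each of $P^\pm$.

We use [CM2, Proposition 2.2]: for $\theta\ne0$, the module
$$K_{\mathsf k}(\theta,W)=\operatorname{Ind}_{P^+}^MW_\theta=\Lambda(\mathfrak g_-\otimes A/\mathsf k)\otimes W$$
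is simple. Projection onto exterior degree zero is a $P^-$-homomorphism to $W_\theta$. It induces a nonzero map
$$V_\theta(W)\to\operatorname{Coind}_{P^-}^MW_\theta.$$
This map is an isomorphism, because its source is simple and the dimensions agree.

By PBW, $U(M)\cong U(P^-)\otimes_{U(P)}U(P^+)$. Hence $V_\theta(W')$ restricts to $P^+$ as $\operatorname{Coind}_P^{P^+}W'_\theta$. Two applications of Shapiro's lemma give
$$\operatorname{Ext}_M^i(V_\theta(W),V_\theta(W'))\cong\operatorname{Ext}_P^i(W_\theta,W'_\theta)\cong H_i(P,W\otimes W'^*)^*,$$
where $\mathfrak n$ acts trivially on $W\otimes W'^*$.

We now use the Hochschild–Serre argument. The chain complex of $P$ is the total complex of $C_\bullet(\mathfrak g_0,C_\bullet(\mathfrak n)\otimes W\otimes W'^*)$. Each term of $C_\bullet(\mathfrak n)$ is a direct sum of finite-dimensional simple $\mathfrak g_0$-modules. So this complex is equivariantly homotopy equivalent to its homology. For any such direct sum $D$, we have $H_p(\mathfrak g_0,D)=H_p(\mathfrak g_0)\otimes D_{\mathfrak g_0}$. Dualizing proves the first formula.

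Since $[\mathfrak g_0,\mathfrak g_1]=\mathfrak g_1$ and $[\mathfrak g_1,\mathfrak g_1]=\mathfrak g_0$,
$$H_1(\mathfrak n)=(z\otimes\mathfrak m/\mathsf k^2)\oplus(\mathfrak g_0'\otimes\mathfrak m/\mathfrak m^2)\oplus(\mathfrak g_1\otimes\mathsf k/\mathfrak m\mathsf k).$$
Together with $\dim H^1(\mathfrak g_0)=1$, this proves the second formula.

*Remark.* For $\mathfrak{sl}(n|n)$, the element $z$ acts trivially on $\mathfrak g_1$. The last summand can then contribute even when $z$ has the same eigenvalue on $W$ and $W'$. The vanishing criterion in [CM2, Theorem 3.3(d)] needs this additional term.

### Blocks

Let $\mathfrak h$ be a Cartan subalgebra of $\mathfrak g_0$, and let $\mathsf Q\subset\mathfrak h^*$ be the root lattice of $\mathfrak g$.

*Necessity.* Since $\mathfrak g$ is perfect, Lemma 1(b) shows that any finite-dimensional module factors through some $\bigoplus_{\mathfrak m\in S}\mathfrak g\otimes A/\mathfrak m^\ell$. Consider the abelian subalgebra
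$$\bigoplus_{\mathfrak m\in S}\big(\mathfrak h\oplus(z\otimes\mathfrak m/\mathfrak m^\ell)\big).$$
Its generalized adjoint weights lie in $\bigoplus_{\mathfrak m}(\mathsf Q\oplus0)$. So the generalized weights of an indecomposable module lie in a single coset of this group. For a simple module, this coset records exactly the invariants in (ii).

*Sufficiency.* Fix $\mathfrak m$ and $\theta$, allowing $\theta=0$. The algebra $\mathfrak g_-\otimes A$ acts nilpotently on $K_J(\theta,W)$, with coinvariants $W_\theta$. Hence every proper submodule lies in $(\mathfrak g_-\otimes A)K_J(\theta,W)$. Thus $K_J(\theta,W)$ is indecomposable, and $\operatorname{End}V_\theta(W)=\mathbb C$. Tensoring with simple modules at other points therefore preserves indecomposability, and we may work at one point.

Since $\mathfrak m$ is not isolated, $\mathsf kA_{\mathfrak m}\ne0$. Nakayama's lemma gives $\mathsf k\ne\mathfrak m\mathsf k$. The nonzero subspace
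$$(\mathfrak g_-\otimes\mathsf k/\mathfrak m\mathsf k)\otimes W\subseteq K_{\mathfrak m\mathsf k}(\theta,W)$$
is killed by $\mathfrak g_+\otimes A$. As a $\mathfrak g_0\otimes A$-module, it is a sum of copies of $(\mathfrak g_-\otimes W)_\theta$. So for every simple $W'\subseteq\mathfrak g_-\otimes W$, the module $V_\theta(W')$ is a composition factor of $K_{\mathfrak m\mathsf k}(\theta,W)$. It is therefore in the block of $V_\theta(W)$.

Since $\mathfrak g_+\cong\mathfrak g_-^*$, exchanging $W$ and $W'$ gives the same conclusion for $W'\subseteq\mathfrak g_+\otimes W$. Iterating gives it for all simple $W'\subseteq\mathfrak g_1^{\otimes k}\otimes W$.

Let $G\subseteq GL(\mathfrak g_1)$ be the connected reductive group whose Lie algebra is the image of $\mathfrak g_0$. The character lattice of its maximal torus is spanned by the odd roots, so it equals $\mathsf Q$. If the weights of $W$ and $W'$ agree modulo $\mathsf Q$, then $W^*\otimes W'$ integrates to $G$.

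The $G$-module $\mathfrak g_1$ is faithful and self-dual, so every simple $G$-module occurs in one of its tensor powers. Hence $\operatorname{Hom}_{\mathfrak g_0}(\mathfrak g_1^{\otimes k}\otimes W,W')\ne0$ for some $k$. Thus $V_\theta(W)$ and $V_\theta(W')$ lie in the same block. ∎
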